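\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{Lemma}\noindent\textbf{\theLemma.}\ }

\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lotimes}{\otimes^{L}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A short proof of the orbifold Hochschild product theorem\\
for Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^n$ be the Fermat hypersurface of degree $d$, with the
diagonal action of $G=(\Z/d\Z)^{n-1}$. Huang and Xu proved that the
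C\u{a}ld\u{a}raru--Huang product on the polyvector field cohomology of
$[X/G]$ is associative, and that for $d=n+1$ the resulting algebra is
isomorphic to the Hochschild cohomology of $[X/G]$. We give short proofs of
both theorems. The isomorphism is deduced from Serre duality and the
classical Hodge theory of hypersurfaces. It needs no matrix factorizations,
no mirror theorem, and no form of Kontsevich's theorem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
Let $X$ be a smooth complex variety. The HKR theorem~\cite{S} identifies the
vector space $\HH^*(X)$ with
\[ \HT^*(X)=\bigoplus_{p+q=*}H^p(X,\wedge^qT_X). \]
By a much deeper theorem of Kontsevich~\cite{K} and Calaque--Van den
Bergh~\cite{CV}, the two are also isomorphic as algebras.

\para
Suppose that a finite abelian group $G$ acts on $X$. Write $c_g$ for the
codimension of the fixed locus $X^g$ and $\omega_g$ for the determinant of
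its normal bundle. The \emph{sector} of $g$ is
\[ \HT^*(X;g)=\bigoplus_{p+q=*}H^{p-c_g}(X^g,\wedge^qT_{X^g}\otimes\omega_g), \]
and it is called \emph{twisted} if $g\neq1$. Put
\[ \HT^*(X;G)=\bigoplus_{g\in G}\HT^*(X;g),\qquad
   \HT^*([X/G])=\HT^*(X;G)^G. \]
Arinkin, C\u{a}ld\u{a}raru, and Hablicsek~\cite{ACH} proved that
$\HH^*([X/G])\cong\HT^*([X/G])$ as graded vector spaces.
C\u{a}ld\u{a}raru and Huang~\cite{CH} constructed a product on $\HT^*(X;G)$
and conjectured that it makes these two spaces isomorphic as algebras. Huang
and Xu~\cite{HX} settled the case of Calabi--Yau Fermat hypersurfaces. We
reprove their result, together with their associativity theorem, and we keep
their letters for both.

\para\textbf{The associativity.}\label{setup}
Let $\mu_d$ be the group of $d$-th roots of unity, and set
\[ X=\{x_0^d+\dots+x_n^d=0\}\subset\PP^n,\qquad
   G=\Big\{(\lambda_0,\dots,\lambda_n)\in\mu_d^{n+1}:
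   \prod_j\lambda_j=1,\ \lambda_n=1\Big\}. \]
The group $G\cong(\Z/d\Z)^{n-1}$ acts by scaling the coordinates. We write
$X^{g,h}=X^g\cap X^h$.

\para\textbf{Theorem A}~\cite{HX}\textbf{.}
\emph{For all $d$, $n$, and $g,h\in G$, the Bass--Quillen classes of
$X^{g,h}\hookrightarrow X^g\hookrightarrow X$ and
$X^{g,h}\hookrightarrow X^{gh}\hookrightarrow X$ are zero. Hence the product
on $\HT^*(X;G)$ is associative.}

\para\textbf{The Calabi--Yau case.}
Let $d=n+1$. The age $\iota(g)$ is the locally constant function $\sum r_j$
on $X^g$, where $e^{2\pi ir_j}$, $0\le r_j<1$, are the eigenvalues of $g$ on
$T_X|_{X^g}$. Huang and Xu modify the product by a sign:
\[ \alpha_g\circ\beta_h=(-1)^{\iota(g)+\iota(h)-\iota(gh)}\,
   \alpha_g\cdot\beta_h. \]
Their main result is the following.

\para\textbf{Theorem D}~\cite{HX}\textbf{.}
\emph{If $d=n+1$, there are isomorphisms of graded algebras}
\[ (\HT^*([X/G]),\circ)\cong(\HT^*([X/G]),\cdot)\cong\HH^*([X/G]). \]

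As in~\cite{HX}, the isomorphism with Hochschild cohomology is not canonical.

\para\textbf{Comparison with earlier work.}
The proof of Theorem D in~\cite{HX} passes to matrix factorizations by an
equivariant form of Orlov's equivalence~\cite{O}. It finds the degrees of the
nonzero classes from Krawitz's mirror theorem~\cite{Kr} and the state space
isomorphism of Chiodo and Ruan~\cite{ChR}. It handles the untwisted sector
with~\cite{K,CV}, and it takes the Hochschild product from He, Li, and
Li~\cite{HLL}.

We use none of these results. Two observations replace them.
\begin{itemize}
\item For $g\neq1$ the quotient $X^g/G$ is a disjoint union of projective
spaces. This puts every invariant twisted class in degree $\dim X$.
\item Apart from graded commutativity, only two properties of the Hochschild
product are then needed. One is Serre duality. The other is that a single
power of a single class is nonzero, which can be checked in an associated
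graded algebra.
\end{itemize}
We keep from~\cite{HX} the description of the fixed loci, the passage from
polyvector fields to forms, and the idea of the last step: each algebra
consists of the powers of one class and a nondegenerate form in the middle
degree, and such a form is unique. All of these are proved again below.
In~\cite{HX} the graded symmetry of the form on $\HT^*([X/G])$ is attributed
to the sign in $\circ$. That sign is symmetric in $g$ and $h$, so it does not
affect commutativity, and we prove the symmetry from the definition of the
product.

Theorem A is proved in~\cite{HX} by restricting the classes from projective
spaces, where an Ext group vanishes. We split the extensions directly by a
character of the group. Our proof of Theorem D does not depend on Theorem A.

\para\textbf{Plan of the paper.}
Section 2 describes the fixed loci and proves Theorem A.

Section 3 recalls the product and computes the pairing between inverse
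sectors.

Section 4 lists the invariant classes when $d=n+1$.

Section 5 proves Theorem D. It ends with two short complements, on the
simplified product and on mirror symmetry.

\section{Proof of Theorem A}

The normal bundles of the fixed loci are sums of equivariant line bundles. We
show that this alone makes the Bass--Quillen classes vanish.

\para\textbf{The fixed locus.}\label{fixed}
For $I\subset\{0,\dots,n\}$, let $X_I\subset X$ be defined by $x_j=0$ for
$j\notin I$. It is empty if $|I|\le1$. Otherwise it is a smooth Fermat
hypersurface of dimension $|I|-2$. Its codimension in $X$ is then the number
$c=n+1-|I|$ of linear equations that define it, so
\begin{equation}\label{normal}
N^\vee_{X_I/X}\cong\cO_{X_I}(-1)^{\oplus c}.
\end{equation}
An element $g=(\lambda_0,\dots,\lambda_n)$ partitions the indices into
\emph{blocks}, with $i$ and $j$ in the same block when $\lambda_i=\lambda_j$.
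A point of $\PP^n$ is fixed exactly when it is an eigenline of $g$. Thus
$X^g$ is the disjoint union of the $X_I$, where $I$ runs over the blocks.
Since $\lambda_n=1$, every block of an element $g\neq1$ is a proper subset.

\para\textbf{The Bass--Quillen class.}
Let a finite group $H$ act on a smooth variety $Z$. Let $Y$ be a component of
$Z^H$, with first order neighborhood $Y^{(1)}$ in $Z$. The conormal bundle of
$Y$ has no $H$-invariants, so $\cO_{Y^{(1)}}^H\cong\cO_Y$. This defines an
$H$-invariant retraction $s:Y^{(1)}\to Y$, the averaging splitting used
in~\cite{CH,H}. A vector bundle $M$ on $Z$ gives an exact sequence on $Y$,
\begin{equation}\label{bq}
0\to N^\vee_{Y/Z}\otimes M|_Y\to s_*(M|_{Y^{(1)}})\to M|_Y\to0,
\end{equation}
which is additive in $M$. The Bass--Quillen class of
$Y\hookrightarrow Z\hookrightarrow X$ is the class of the dual extension for
$M=N^\vee_{Z/X}$~\cite[Section 2]{H}. By~\cite[Theorem A]{CH}, the product on
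$\HT^*(X;G)$ is associative if these classes vanish for
$X^{g,h}\hookrightarrow X^g\hookrightarrow X$ for all $g,h\in G$.

\begin{Lemma}\label{split}
The sequence~\eqref{bq} splits if $M$ is an $H$-equivariant line bundle.
\end{Lemma}

\begin{proof}
Since $s$ is invariant, $H$ acts $\cO_Y$-linearly on the sequence. It acts on
$M|_Y$ by a character $\chi$. This character does not occur in
$N^\vee_{Y/Z}\otimes M|_Y$, because $N^\vee_{Y/Z}$ has no invariants. So the
$\chi$-isotypic part of the middle term maps isomorphically to $M|_Y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H=\langle g,h\rangle$, let $Y$ be a component of $X^{g,h}$, and let $Z$
be the component of $X^g$, or of $X^{gh}$, that contains $Y$. The line bundle
$\cO(-1)$ is equivariant, so~\eqref{normal} and Lemma~\ref{split} show that
the Bass--Quillen class is zero. Associativity follows from the criterion
just quoted.
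\end{proof}

\section{The product of inverse sectors}

In this section $X$ is any connected smooth projective variety of dimension
$m$, and $G$ is a finite abelian group that preserves a nowhere vanishing
$m$-form on $X$. Sheaves on subvarieties are regarded as sheaves on $X$, and
$\Lotimes$ is taken over $\cO_X$.

\para\textbf{The definition of the product.}\label{product}
We recall the construction of~\cite[Sections 3--4]{CH}; see also
\cite[Section 5]{HX}. Put $S_g=\bigoplus_q\Omega^q_{X^g}[q]$. Grothendieck
duality gives
\[ \HT^k(X;g)=\Hom_{D^b(X)}(S_g,\cO_X[k]). \]
Let $V=T_X|_{X^{g,h}}$, and identify the excess bundle $E=V/(V^g+V^h)$ with
the invariant complement of $V^g+V^h$. The derived intersection of $X^g$ and
$X^h$ is formal. This gives isomorphisms
\[ \Omega^q_{X^g}\Lotimes\Omega^{q'}_{X^h}\cong
   \bigoplus_j\wedge^q(V^g)^\vee\otimes\wedge^{q'}(V^h)^\vee
   \otimes\wedge^jE^\vee[j], \]
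which induce the usual Koszul identifications on cohomology sheaves. Their
sum over $q$ and $q'$ is an isomorphism
\begin{equation}\label{formal}
S_g\Lotimes S_h\cong\bigoplus_r\wedge^r(V^g\oplus V^h\oplus E)^\vee[r].
\end{equation}
The linearized multiplication is the map of vector bundles
\[ \ell_{g,h}:V^g\oplus V^h\oplus E\to V/(1-gh)V=T_{X^{gh}}|_{X^{g,h}},
   \qquad (u,v,w)\mapsto u+v+(1-g)w. \]
Restriction to $X^{g,h}$, followed by the exterior powers of
$\ell_{g,h}^\vee$ and by~\eqref{formal}, is a morphism
$\delta_{g,h}:S_{gh}\to S_g\Lotimes S_h$. The product is
\[ \alpha\cdot\beta=(\alpha\otimes\beta)\,\delta_{g,h}. \]
It is $G$-equivariant, and it respects the degree and the grading by $G$. If
$g=1$ or $h=1$, then $E=0$. One reads off that the product on
$\HT^*(X;1)=\HT^*(X)$ is the wedge product, and that $1\in\HT^0(X)$ is a unit.

\para\label{average}
The invariant volume form identifies $\HT^{2m}(X)=H^m(X,\wedge^mT_X)$ with
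$H^m(X,\omega_X)=\C$, on which $G$ acts trivially. It also shows that $g$ has
determinant $1$ on $T_X|_{X^g}$.

We will twice use that an invariant perfect pairing between representations
of a finite group stays perfect on invariants. This holds because an
invariant vector pairs to zero with every nontrivial isotypic component.

\begin{Proposition}\label{pairing}
For all $g\in G$ and all $k$, the product
\[ \HT^k(X;g)^G\times\HT^{2m-k}(X;g^{-1})^G\to\HT^{2m}(X)\cong\C \]
is a perfect pairing, and it satisfies
$\beta\cdot\alpha=(-1)^k\alpha\cdot\beta$.
\end{Proposition}

\begin{proof}
By~(\ref{average}) it is enough to prove this before taking invariants.
Different components of $X^g=X^{g^{-1}}$ are disjoint, so we may work with
one component $Z$. Let $e$ be its dimension, $c=m-e$ its codimension, and $N$
its normal bundle. Put $S=\bigoplus_q\Omega_Z^q[q]$. Here $V=T_Z\oplus N$ and
$E=N$.

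A product of degree $2m$ depends only on the restriction of
$\delta_{g,g^{-1}}$ to the summand $\omega_X[m]$ of $S_1$. Call this
restriction $\delta_g:\omega_X[m]\to S\Lotimes S$. Choose a local frame
$\eta_1,\dots,\eta_e$ of $\Omega_Z$ and a local generator $\tau$ of
$\wedge^cN^\vee$. Then $\delta_g$ is given by $\wedge^m\ell_{g,g^{-1}}^\vee$,
that is, by
\begin{equation}\label{top}
\eta_1\wedge\dots\wedge\eta_e\wedge\tau\longmapsto
\det(1-g|_N)\sum_{J\subset\{1,\dots,e\}}\pm\,
\eta_J\otimes\eta_{\bar J}\otimes\tau,
\end{equation}
where $\bar J$ is the complement of $J$. In particular $\delta_g$ lands in
the direct summand
\[ K=\bigoplus_{q+q'=e}\Omega_Z^q[q]\Lotimes\Omega_Z^{q'}[q']. \]
The complex $K$ has no cohomology below degree $-e-c=-m$. Hence a morphism
$\omega_X[m]\to K$ is determined by the map it induces on the cohomology
sheaf $\mathcal H^{-m}$. This lets us compute locally.

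\emph{Symmetry.} Let $\sigma$ exchange the factors of $S\Lotimes S$. It
preserves $K$. On the algebra of cohomology sheaves
$\wedge^*(\Omega_Z\oplus\Omega_Z\oplus N^\vee)$ it is the automorphism that
exchanges the two copies of $\Omega_Z$ and acts by $-1$ on $N^\vee$. Indeed,
in the tensor square of a Koszul resolution of $\cO_Z$, the sheaf
$N^\vee=\mathcal{T}or_1(\cO_Z,\cO_Z)$ is generated by the cycles
$\xi\otimes1-1\otimes\xi$, where $\xi$ runs over the Koszul generators. Now
\[ \ell_{g^{-1},g}(v,u,-w)=u+v+(g^{-1}-1)w=g^{-1}\ell_{g,g^{-1}}(u,v,w). \]
Take $m$-th exterior powers and use $\det(g|_V)=1$. We get
$\sigma\delta_{g^{-1}}=\delta_g$ on $\mathcal H^{-m}$, and therefore as
morphisms. Thus
\[ \beta\cdot\alpha=(\beta\otimes\alpha)\,\delta_{g^{-1}}
   =(-1)^{k(2m-k)}(\alpha\otimes\beta)\,\sigma\delta_{g^{-1}}
   =(-1)^k\alpha\cdot\beta. \]

\emph{Perfectness.} Write $\mathbb D=R\mathcal{H}om_X(-,\cO_X)$, and let
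$\theta:\omega_X[m]\otimes\mathbb DS\to S$ be adjoint to $\delta_g$. The
Koszul complex is self-dual, so the generator $\tau$ of
$\mathcal{T}or_c(\cO_Z,\cO_Z)$ is adjoint to a local isomorphism
$(\mathbb D\cO_Z)[c]\to\cO_Z$. Also $\det(1-g|_N)\neq0$, since $g$ fixes no
nonzero normal vector. Locally $S=\bigoplus_J\cO_Z\eta_J[\,|J|\,]$,
and~\eqref{top} shows that $\theta$ maps the dual of the summand $\bar J$
isomorphically to the summand $J$. So $\theta$ is an isomorphism.
Consequently $\beta\mapsto(1\otimes\beta)\delta_g$ is a bijection
\[ \Hom(S,\cO_X[2m-k])\to\Hom(\omega_X[m],S[2m-k]). \]
Up to sign, $\alpha\cdot\beta$ is the composite of $(1\otimes\beta)\delta_g$
with $\alpha$. Since $\omega_X\cong\cO_X$, the composition pairing
\[ \Hom(S,\cO_X[k])\times\Hom(\omega_X[m],S[2m-k])\to
   \Hom(\omega_X[m],\cO_X[2m]) \]
is perfect by Serre duality on $X$.
\end{proof}

\section{The invariant classes}

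From now on $X$ and $G$ are as in~(\ref{setup}), with $d=n+1\geq3$, and
$m=\dim X=d-2$. We show that outside degree $m$ the space $\HT^*([X/G])$ is
spanned by the powers of one class.

\para\textbf{Polyvector fields and forms.}
Put $f=\sum_jx_j^d$ and
$\Omega=\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_n$.
Both are $G$-invariant, so the volume form $\operatorname{Res}(\Omega/f)$ is
invariant and Section 3 applies. By adjunction this form identifies
$\omega_g$ with $\omega_{X^g}$. On a piece $Z=X_I$ of $X^g$ of dimension $e$,
contraction gives an equivariant isomorphism
\begin{equation}\label{forms}
H^p(Z,\wedge^qT_Z\otimes\omega_g)\cong H^p(Z,\Omega_Z^{e-q}).
\end{equation}
The left side has degree $p+q+m-e$ in $\HT^*(X;g)$. So the classes of Hodge
type $(p,p)$ are exactly the classes of degree $m$.

\begin{Lemma}\label{twisted}
For $g\neq1$, the space $\HT^*(X;g)^G$ is concentrated in degree $m$.
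\end{Lemma}

\begin{proof}
Let $I$ be a block of $g$ with $|I|\ge2$. Some index lies outside $I$. We can
use it to extend any $(\lambda_i)\in\mu_d^I$ to an element of $\mu_d^{n+1}$
with product $1$. Dividing all $d$ entries by $\lambda_n$ changes neither the
product nor the action on $\PP^n$, and gives an element of $G$. Hence the
$G$-orbits in $X_I$ are the $\mu_d^I$-orbits. These are the fibers of
\[ X_I\to\Big\{\sum_{i\in I}y_i=0\Big\}\cong\PP^{|I|-2},\qquad y_i=x_i^d. \]
Pullback therefore identifies $H^*(\PP^{|I|-2},\C)$ with $H^*(X_I,\C)^G$. This
space is spanned by classes of type $(p,p)$, and~\eqref{forms} finishes the
proof.
\end{proof}

\para\textbf{The cohomology of a hypersurface.}\label{griffiths}
We recall two classical theorems. By the Lefschetz hyperplane theorem,
$H^*(X,\C)$ is the direct sum of $H^m_{\mathrm{prim}}(X)$ and the lines
spanned by the powers $1,\kappa,\dots,\kappa^m$ of the hyperplane class. Let
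\[ R=\C[x_0,\dots,x_n]/(x_0^{d-1},\dots,x_n^{d-1}) \]
be the Jacobian ring of $f$. Griffiths' theorem
(\cite{Gr}, \cite[Sections 6.1--6.2]{V}) says that
$Q\mapsto\operatorname{Res}(Q\Omega/f^{p+1})$ induces an isomorphism
\[ R_{pd}\cong H^p(X,\Omega_X^{m-p})_{\mathrm{prim}}. \]
Under it, contraction with the Kodaira--Spencer class of the family $f+tF$,
where $\deg F=d$, is multiplication by $F$ up to a nonzero constant. The
isomorphism is $G$-equivariant because $f$ and $\Omega$ are invariant.

\begin{Lemma}\label{untwisted}
Let $a\in H^1(X,T_X)^G$ be the Kodaira--Spencer class of the $G$-invariant
family $f+t\,x_0\cdots x_n$. Under~\eqref{forms}, the classes
$1,a,\dots,a^m$ form a basis of $H^m_{\mathrm{prim}}(X)^G$. In particular
$a^m\neq0$ and
\[ \HT^*(X)^G=\langle1,a,\dots,a^m\rangle+\HT^m(X)^G. \]
\end{Lemma}

\begin{proof}
The monomials $\prod x_j^{b_j}$ with $0\le b_j\le d-2$ form a basis of $R$
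consisting of eigenvectors for $G$. The scalars $\mu_d$ act trivially on
$R_{pd}$, and
\[ \widetilde G:=\mu_d\times G=
   \Big\{\lambda\in\mu_d^{n+1}:\prod_j\lambda_j=1\Big\}. \]
A monomial is $\widetilde G$-invariant exactly when its exponents are all
congruent modulo $d$, and in our range they are then equal. So $R_{pd}^G$ is
the line spanned by $(x_0\cdots x_n)^p$, for $0\le p\le d-2=m$. By Griffiths'
theorem, $a^p$ corresponds to a nonzero multiple of this monomial. The last
assertion follows because the powers of $\kappa$ have type $(p,p)$.
\end{proof}

\section{Proof of Theorem D}

We isolate a class of algebras that are determined by their dimensions, and
show that it contains both $\HT^*([X/G])$ and $\HH^*([X/G])$. The integer
$m\ge1$ is fixed.

\begin{Definition}
A finite dimensional graded commutative $\C$-algebra $A$ is of
\emph{hypersurface type} if
\begin{enumerate}
\item[(i)] there is $a\in A^2$ with $a^m\neq0$ and
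$A=\langle1,a,\dots,a^m\rangle+A^m$;
\item[(ii)] the product $A^m\times A^m\to A^{2m}=\C a^m$ is a perfect pairing.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{rigid}
An algebra of hypersurface type is determined by $\dim A^m$ up to graded
isomorphism.
\end{Lemma}

\begin{proof}
Let $P=\{x\in A^m:ax=0\}$. If $m$ is odd, then $A^{m+2}=0$ and $P=A^m$. If
$m$ is even, then $A^{m+2}$ is spanned by $a^{m/2+1}\neq0$, so
$A^m=\C a^{m/2}\oplus P$, and this sum is orthogonal. In both cases
\[ A=\C[a]/(a^{m+1})\oplus P,\qquad aP=0,\qquad
   xy=B(x,y)\,a^m\quad(x,y\in P), \]
where $B$ is a nondegenerate form, symmetric for even $m$ and alternating for
odd $m$. Over $\C$ such a form is determined up to isometry by $\dim P$.
\end{proof}

\begin{Proposition}\label{ht}
The space $A=\HT^*([X/G])$ with the product~\textup{(\ref{product})} is an
algebra of hypersurface type.
\end{Proposition}

\begin{proof}
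Write $A_g=\HT^*(X;g)^G$. By Lemma~\ref{twisted}, a twisted sector $A_g$ lies
in degree $m$. Its product, on either side, with an untwisted class of
positive degree lies in $A_g^{>m}=0$. The product of two twisted sectors lies
in $A^{2m}_{gh}$, which is zero unless $gh=1$.

It follows that a product of three classes of positive degree, at least one
of them twisted, is zero for both bracketings. The wedge product on $A_1$ is
associative and graded commutative. So $A$ is associative, and it is graded
commutative by the symmetry in Proposition~\ref{pairing}. Condition (i)
follows from Lemmas~\ref{twisted} and~\ref{untwisted}. Condition (ii) is
Proposition~\ref{pairing} with $k=m$, summed over $g\in G$.
\end{proof}

\para\textbf{The Hochschild product.}\label{hoch}
Let $\Gamma$ be the direct sum of the structure sheaves of the graphs of the
elements of $G$. This is the $(G\times G)$-equivariant sheaf on $X\times X$
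that corresponds to $\Delta_*\cO_{[X/G]}$, so
\[ \HH^*([X/G])=\Ext^*_{X\times X}(\Gamma,\Gamma)^{G\times G} \]
with the Yoneda product. This algebra is graded commutative, since
$\Delta_*\cO_{[X/G]}$ is the unit for the convolution of kernels~\cite{SA}.

The local-to-global Ext spectral sequence is multiplicative, and it
degenerates by~\cite{ACH}. Thus $\HH^*([X/G])$ has a multiplicative
filtration with the following two properties~\cite[Theorem 1.1]{NS}:
\begin{itemize}
\item $\operatorname{gr}\HH^*([X/G])\cong\HT^*([X/G])$ as graded vector
spaces;
\item the untwisted sector $\HT^*(X)^G$, with the wedge product, is a
subalgebra of $\operatorname{gr}\HH^*([X/G])$.
\end{itemize}
We use nothing about the other products in the associated graded algebra. In
general it is not isomorphic to $\HH^*([X/G])$~\cite[Section 2.2]{NS}.

\begin{Proposition}\label{hh}
The algebra $\HH^*([X/G])$ is of hypersurface type.
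\end{Proposition}

\begin{proof}
Choose $b\in\HH^2([X/G])$ whose leading term for the filtration is the class
$a$ of Lemma~\ref{untwisted}. Then $b^m$ has leading term $a^m\neq0$, so
$1,b,\dots,b^m$ are nonzero. The spaces $\HH^k([X/G])$ and $\HT^k([X/G])$
have the same dimension for every $k$. By Proposition~\ref{ht}, these powers
therefore span all degrees other than $m$. This is (i).

The variety $X\times X$ has dimension $2m$ and a $(G\times G)$-invariant
volume form. By Serre duality, the Yoneda product followed by the trace is an
invariant perfect pairing on $\Ext^m_{X\times X}(\Gamma,\Gamma)$. It stays
perfect on invariants by~(\ref{average}). This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem D]
If $d=2$, then $G$ is trivial, $X$ is two points, and all three algebras are
$\C\times\C$. Let $d\ge3$. By Propositions~\ref{ht} and~\ref{hh}, the
algebras $(\HT^*([X/G]),\cdot)$ and $\HH^*([X/G])$ are of hypersurface type.
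They have the same dimension in degree $m$ by~(\ref{hoch}), so they are
isomorphic by Lemma~\ref{rigid}.

The ages are integers, because $g$ has determinant $1$ on $T_X|_{X^g}$, and
they are constant along $G$-orbits. The map
$\alpha_g\mapsto(-1)^{\iota(g)}\alpha_g$, taken on each component of $X^g$,
is then an isomorphism from $(\HT^*([X/G]),\circ)$ to $(\HT^*([X/G]),\cdot)$.
\end{proof}

\para\textbf{The simplified product.}
Theorem D also holds for the simplified product of~\cite[Section 7]{CH},
because the two products agree on $\HT^*([X/G])$. This is Theorem B2
of~\cite{HX}, and it can be seen as follows. Both products respect the degree
and the grading by $G$. By Lemma~\ref{twisted}, we need only consider pairs
of sectors with $g=1$, $h=1$, or $gh=1$. For these pairs the obstruction
bundle in the simplified product has rank
\[ \iota(g)+\iota(h)-\iota(gh)-\operatorname{codim}(X^{g,h},X^{gh})=0, \]
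and the simplified product is then the part of~(\ref{product}) that comes
from the top exterior power of $E$. If $g=1$ or $h=1$, then $E=0$. If
$h=g^{-1}\neq1$, the product has degree $2m$, and~\eqref{top} shows that only
the top power contributes.

\para\textbf{Mirror symmetry.}
The orbifold $[X/G]$ is the expected mirror of $X$. For $d\geq3$ the same
argument gives an isomorphism of graded algebras
\[ \HH^*([X/G])\cong H^*(X,\C). \]
Indeed, $H^*(X,\C)$ is of hypersurface type by~(\ref{griffiths}) and
Poincar\'e duality, so we only have to compare dimensions in degree $m$.

By the proof of Lemma~\ref{twisted}, an element $g\neq1$ contributes
$\sum_I(|I|-1)$ to $\dim\HT^m([X/G])$, where $I$ runs over its blocks. For
$g=1$ the same formula counts the $m+1$ powers of $\kappa$. This sum equals
the number of $\lambda\in\mu_d$ that are not entries of $g$. The map
$(\lambda,g)\mapsto\lambda^{-1}g$ shows that the total is the number of
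elements of $\widetilde G$ with no entry equal to $1$. With
$\zeta=e^{2\pi i/d}$, these elements are
\[ (\zeta^{b_0+1},\dots,\zeta^{b_n+1}),\qquad 0\le b_j\le d-2,\qquad
   d\ \Big|\ \sum_jb_j. \]
They correspond to the monomial basis of
$\bigoplus_pR_{pd}\cong H^m_{\mathrm{prim}}(X)$. For odd $m$ this accounts
for everything. For even $m$ one class remains on each side, namely $a^{m/2}$
in $\HT^m([X/G])$ and $\kappa^{m/2}$ in $H^m(X,\C)$.

\begin{thebibliography}{ACH}

\bibitem[ACH]{ACH} D.~Arinkin, A.~C\u{a}ld\u{a}raru, M.~Hablicsek,
\emph{Formality of derived intersections and the orbifold HKR isomorphism},
J. Algebra 540 (2019), 100--120.

\bibitem[CV]{CV} D.~Calaque, M.~Van den Bergh,
\emph{Hochschild cohomology and Atiyah classes},
Adv. Math. 224 (2010), 1839--1889.

\bibitem[CH]{CH} A.~C\u{a}ld\u{a}raru, S.~Huang,
\emph{The cup product in orbifold Hochschild cohomology}, arXiv:2101.06276.

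\bibitem[CR]{ChR} A.~Chiodo, Y.~Ruan,
\emph{LG/CY correspondence: the state space isomorphism},
Adv. Math. 227 (2011), 2157--2188.

\bibitem[Gr]{Gr} P.~Griffiths,
\emph{On the periods of certain rational integrals I, II},
Ann. of Math. 90 (1969), 460--541.

\bibitem[HLL]{HLL} W.~He, S.~Li, Y.~Li,
\emph{$G$-twisted braces and orbifold Landau--Ginzburg models},
arXiv:1801.04560.

\bibitem[H]{H} S.~Huang,
\emph{Functoriality of HKR isomorphisms}, arXiv:2002.00017.

\bibitem[HX]{HX} S.~Huang, K.~Xu,
\emph{The orbifold Hochschild product for Fermat hypersurface},
Adv. Math. 429 (2023), 109186; arXiv:2110.14791.

\bibitem[K]{K} M.~Kontsevich,
\emph{Deformation quantization of Poisson manifolds},
Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[Kr]{Kr} M.~Krawitz,
\emph{FJRW rings and Landau--Ginzburg mirror symmetry}, arXiv:0906.0796.

\bibitem[NS]{NS} C.~Negron, T.~Schedler,
\emph{The Hochschild cohomology ring of a global quotient orbifold}, with
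appendices by P.~Belmans, P.~Etingof, and the authors,
Adv. Math. 364 (2020), 106978; arXiv:1809.08715.

\bibitem[O]{O} D.~Orlov,
\emph{Derived categories of coherent sheaves and triangulated categories of
singularities}, in Algebra, Arithmetic, and Geometry II, Progr. Math. 270,
Birkh\"auser, 2009, 503--531.

\bibitem[SA]{SA} M.~Su\'arez-\'Alvarez,
\emph{The Hilton--Eckmann argument for the anti-commutativity of cup
products}, Proc. Amer. Math. Soc. 132 (2004), 2241--2246.

\bibitem[S]{S} R.~Swan,
\emph{Hochschild cohomology of quasiprojective schemes},
J. Pure Appl. Algebra 110 (1996), 57--80.

\bibitem[V]{V} C.~Voisin,
\emph{Hodge Theory and Complex Algebraic Geometry II},
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
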